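# Magnetic strings as ground states of anti-de Sitter General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias and Lemos found magnetic string solutions of Einstein-Maxwell theory with $\Lambda<0$ and computed their mass. We determine the least mass of arbitrary initial data with the same asymptotics, magnetic flux and string tension. No symmetry is assumed, the extrinsic curvature is arbitrary, and black holes are allowed. Below a critical flux the infimum is the mass of a static longitudinal string, and above it the infimum is zero. The bound also holds for the mass minus the modulus of the axial momentum. For maximal data with no string core and with non-zero subcritical flux, the string is the only minimizer. At zero flux and tension, the bound extends the Brendle-Hung proof of the Horowitz-Myers conjecture in $3+1$ dimensions to non-maximal data.

## 1 Introduction

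### 1.1 Purpose

The magnetic strings of Dias and Lemos [1] were obtained from a cylindrically symmetric ansatz. Our aim is to compare them with all other configurations that carry the same flux.

We set $G=c=1$ and $\Lambda=-3$. Let $M$ and $P$ be the mass and axial momentum per unit length, $2\pi\Phi\ge0$ the magnetic flux along the axis, and $\mu\geq 0$ the tension of a possible string core. Put $\sigma=1-4\mu$. We prove that

$$M-|P|\ \ge\ M_0(\Phi,\sigma),\tag{1}$$

where

$$M_0=\begin{cases}-\frac18\,r_+(r_+^2-\Phi^2),\quad r_+=\frac13\left(\sigma+\sqrt{\sigma^2-3\Phi^2}\right), & 2\Phi<\sigma,\\[2pt] 0,& 2\Phi\ge\sigma .\end{cases}\tag{2}$$

The first line is the mass of a Dias-Lemos string. The bound is sharp for all $\Phi$ and $\sigma$.

### 1.2 Magnetic strings

The solutions of [1] were extended to higher dimensions by Dehghani [2]. The static longitudinal solution with a regular axis is also known as the AdS-Melvin spacetime [3, 4]. Kastor and Traschen [5] showed that it has two branches, which merge at a maximal flux.

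Anabalón and Ross [6] compared these branches with Poincaré AdS carrying a flat connection. The lowest of the three energies passes from the string to Poincaré AdS at the supersymmetric flux, $\Phi=1/2$ in our units. They proposed that the lowest of these solutions describes the ground state. At that one value of the flux, Anabalón, Cesàro, Gallerati, Giambrone and Trigiante [7] derived $M\ge0$ from the asymptotic superalgebra.

### 1.3 Energy bounds

Without flux the regular string is the AdS soliton, which Horowitz and Myers [8] conjectured to have least energy. Barzegar, Chruściel, Hörzinger, Maliborski and Nguyen [9] verified this for a symmetric class of metrics. Brendle and Hung proved the conjecture [10], and then its equality case [11], in three to seven space dimensions.

In three space dimensions their result reads $M\ge-1/27=M_0(0,1)$. It assumes scalar curvature at least $-6$. This follows from the constraints on a maximal slice, but not on a general one. For hyperboloidal data with toroidal infinity, Alaee, Hung and Khuri [12] proved a positive energy theorem under hypotheses that exclude the soliton.

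To our knowledge, no sharp bound was known for general flux or tension, nor for non-maximal data even at zero flux.

### 1.4 The corresponding two dimensional problem

We reduce (1) to an inequality on a surface that cuts across the string. The use of the distance to the boundary of that surface, with a weight taken from the model solution, is due to Brendle and Hung [10]. We choose a new weight, which couples to the two fluxes.

We also replace their free boundary minimal surface by a marginally outer trapped surface (MOTS) with fixed boundary. Such surfaces were constructed by Eichmair [13]. We select one by adapting the height-picking argument of Eichmair, Huang, Lee and Schoen [14] to a cyclic cover. The resulting boundary term resembles that of Wang and Yau [15]. The uniqueness proof uses Liu's perturbation method [16], as does [11].

### 1.5 Plan

Sections 2.1 and 2.2 give the hypotheses, the static solution and the precise statements. Section 2.3 constructs the cross section, and section 2.4 derives an inequality on it. We prove (1) in section 2.5 and its sharpness in section 2.6. Section 2.7 interprets the result. Section 3 treats uniqueness, and section 4 concludes.

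## 2 The mass bound

### 2.1 Constraint equations and asymptotics

The data are a smooth, connected, oriented, complete Riemannian three-manifold $(\mathcal M,g)$, a symmetric tensor $k$, and two globally defined one-forms $A$ and $C$. The magnetic field is $B=\operatorname{curl}A$. The field $S=\operatorname{curl}C$ is $8\pi$ times the flux density of string tension, and it vanishes if there is no string core. Define

$$\mathcal E=\tfrac12\left(R_g+(\operatorname{tr}k)^2-|k|^2\right)+3,\qquad J=\operatorname{div}k-d\operatorname{tr}k .$$

If $u$ is the future unit normal of the slice and $\nu$ is a unit tangent vector, the Einstein equations give $\mathcal E+J(\nu)=8\pi T(u,u+\nu)$.

We call the data *admissible* if the following four conditions hold.

**(i)** For every unit vector $\nu$, with $B_\nu=\langle B,\nu\rangle$ and $S_\nu=\langle S,\nu\rangle$,

$$\mathcal E+J(\nu)\ \ge\ B_\nu^2+|S_\nu| .\tag{3}$$

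Section 2.7 shows that this follows from the dominant energy condition on all other matter.

**(ii)** One end of $\mathcal M$ has coordinates $(r,\varphi,z)$, with $(\varphi,z)\sim(\varphi+2\pi,z)\sim(\varphi+\varphi_0,z+z_0)$, in which

$$g=\frac{dr^2}{r^2}+r^2(d\varphi^2+dz^2)+O(r^{-3}),\qquad k=O(r^{-3}).$$

Norms refer to the displayed hyperbolic metric, and the first estimate holds with two covariant derivatives. We write $T_R=\{r=R\}$ and call the $\varphi$-circles *meridians*.

**(iii)** The pull-backs of $A$ and $C$ to $T_R$ converge uniformly, as $R\to\infty$, to closed one-forms. Their periods on a meridian are $2\pi\Phi\ge0$ and $8\pi\mu=2\pi(1-\sigma)\ge0$.

**(iv)** A meridian of $T_R$ bounds a compact embedded oriented surface in $\mathcal M_R=\mathcal M\setminus\{r>R\}$.

Nothing else is assumed about the topology or about other ends.

Let $n$ be the outward normal of $T_R$ and $H$ its mean curvature. The mass and momentum per unit length are

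$$M=\lim_{R\to\infty}\frac1{8\pi z_0}\int_{T_R}r\,(2-H),\qquad P=\lim_{R\to\infty}\frac1{8\pi z_0}\int_{T_R}k(\partial_z,n),\tag{4}$$

and we assume that the limits exist. For a metric $dr^2/r^2+r^2(d\varphi^2+dz^2)+r^{-1}Q$ one has $H=2-\frac32r^{-3}\operatorname{tr}Q+o(r^{-3})$. So $M$ is the usual mass, as in [10].

### 2.2 The static longitudinal solution

The static solution of [1] is

$$ds^2=r^2(-dt^2+dz^2)+\frac{dr^2}{f}+f\,d\varphi^2,\qquad f=r^2+\frac br-\frac{4\chi_{\rm m}^2}{r^2},\tag{5}$$

with $A=2\chi_{\rm m}(1/r_+-1/r)\,d\varphi$. The axis lies at the largest root $r_+$ of $f$, and has cone angle $2\pi\sigma=\pi f'(r_+)$. Equation (4) gives $M=b/8$, in agreement with [1]. Also

$$\Phi=\frac{2\chi_{\rm m}}{r_+},\qquad b=-r_+(r_+^2-\Phi^2),\qquad 3r_+^2-2\sigma r_++\Phi^2=0 .\tag{6}$$

Hence $b<0$ exactly when $2\Phi<\sigma$ and $r_+$ is the larger root of the quadratic. In that case $M=M_0(\Phi,\sigma)$.

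**Theorem 1.** *All admissible data satisfy $M-|P|\ge M_0(\Phi,\sigma)$. For every $\Phi\ge0$ and $\sigma\le1$, the number $M_0(\Phi,\sigma)$ is the infimum of $M$ over admissible data with these parameters.*

**Theorem 2.** *Suppose that admissible data have $\operatorname{tr}k=0$, $S=0$, $0<\Phi<1/2$ and $M=M_0(\Phi,1)$. Then $k=0$, and $(\mathcal M,g,B)$ is a constant-time slice of the regular string (5) with $r_+$ given by (2), modulo a screw motion along the axis.*

### 2.3 Marginally trapped cross sections

This section and the next do not use the energy condition (3).

Fix $R$ so large that $H>|p|$ on $T=T_R$, where $p=\operatorname{tr}_Tk$. Let $d\zeta$ be the harmonic one-form on $T$ cohomologous to $dz$. As $R\to\infty$, the metric $R^{-2}g|_T$ becomes flat in $C^2$, so $d\zeta\to dz$ uniformly. The level curves $\Gamma_h=\{\zeta=h\}$ are therefore $C^1$-close to meridians, and have length $(2\pi+o(1))R$.

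Put $e=\nabla\zeta/|\nabla\zeta|$ and

$$I(h)=\oint_{\Gamma_h}\left(\sqrt{H^2-p^2}-2-k(e,n)\right),\qquad \bar I=\frac1{z_0}\int_0^{z_0}I(h)\,dh .$$

Since $H-2$ and $k$ are $O(R^{-3})$, the coarea formula gives

$$R^2\bar I\ \longrightarrow\ -8\pi(M+P).\tag{7}$$

For a surface $\Sigma$ with unit normal $\nu$, let $K$ be its Gauss curvature and $\Pi=(\nabla\nu+k)|_\Sigma$. It is a MOTS if $\operatorname{tr}\Pi=0$. We write $\eta$ for the outward conormal of $\partial\Sigma$, $\kappa$ for its geodesic curvature, and $\delta$ for the intrinsic distance to $\partial\Sigma$. For a tangent vector field $Y$ define

$$W=K-\operatorname{div}Y-|Y|^2+3,\qquad \mathcal I=\oint_{\partial\Sigma}\left(\kappa+\langle Y,\eta\rangle-2\right).$$

**Proposition 3.** *Given $D\ge1$ and $\varepsilon>0$, there is a compact connected oriented surface $\Sigma$, immersed in $\mathcal M_R$ with boundary one curve $\Gamma_h$, and a tangent field $Y$ such that*

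$$W=\mathcal E+J(\nu)+\tfrac12|\Pi|^2\ \ \text{where }\delta\le D,\qquad\quad \mathcal I\ge\bar I-\varepsilon .\tag{8}$$

*If $k=0$, then the part $\delta\le D$ is minimal, and there $Y=\nabla\log v$ for a positive Jacobi field $v$.*

We use the following solution of the Plateau problem. Let $\Omega$ be a compact smooth domain in three-dimensional initial data. Let $\Gamma_h$, $0\le h\le Z$, be a smooth family of disjoint curves, each splitting $\partial\Omega$ into an upper and a lower part, with the lower part increasing in $h$. Suppose that $H+\operatorname{tr}_{\partial\Omega}k>0$ on the closed upper parts and $H-\operatorname{tr}_{\partial\Omega}k>0$ on the closed lower parts. Then:

- Each $\Gamma_h$ bounds a smooth embedded MOTS $\Sigma_h$. It is the relative boundary of a region adjacent to the lower part, with $\nu$ pointing out of that region [13, Theorem 1.1].
- The regions can be chosen to increase with $h$. This is shown in [14, section 3.2] from the monotone dependence of the Perron solutions of [13] on their barriers. That argument does not depend on the particular domain used in [14].
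- The $\Sigma_h$ are almost minimizing with a uniform constant. Every sequence of them has a subsequence converging to a MOTS smoothly, with multiplicity one and up to the boundary [13, Appendix A; 14].

*Proof of Proposition 3.*

*The domain.* Let $\Sigma_0$ be a connected surface as in (iv). Choose a compact connected domain in $\mathcal M_R$ that contains $\Sigma_0$ and all points within distance $D+1$ of $T$. Cut it along $\Sigma_0$, glue many copies in a row, and round off the edges. This gives a domain $\Omega$ in an infinite cyclic cover of $\mathcal M$.

The boundary of $\Omega$ consists of a long cylinder covering $T$, a top cap, a bottom cap, and possibly some closed inner components. We count the inner components as upper. Given $Z$, take so many copies that both caps are farther than $D+1$ from every $\Gamma_h$ with $0\le h\le Z$.

Replace $k$ by $k+\lambda g$. Here $\lambda\ge0$ is large near the top cap and the inner components, $\lambda\le0$ is large in modulus near the bottom cap, and $\lambda=0$ within distance $D$ of all these $\Gamma_h$. The barrier conditions now hold, and we obtain the ordered family $\Sigma_h$.

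*The choice of height.* Along $\Gamma_h$ write

$$\nu=\cos\vartheta\,e-\sin\vartheta\,n,\qquad \eta=\cos\vartheta\,n+\sin\vartheta\,e,\qquad \beta=\operatorname{artanh}(\sin\vartheta).$$

Since $H>|p|$, the cylinder can be bent slightly inwards on either side of $\Gamma_h$ and remain a strict barrier. By the maximum principle, $|\vartheta|\le\vartheta_0<\pi/2$. The constant $\vartheta_0$ depends only on the data near $T$, and not on $Z$. So

$$F(h)=\oint_{\Gamma_h}\beta\,|\nabla\zeta|$$

is bounded independently of $Z$. Choose $Z$ to be a multiple of $z_0$ with $\varepsilon Z\ge2\sup|F|$. Then

$$\Psi(h)=F(h)+\int_0^h(I-\bar I+\varepsilon)$$

satisfies $\Psi(Z)\ge\Psi(0)$. Repeated bisection gives intervals $[h_i^-,h_i^+]$, shrinking to a point $h$, with $\Psi(h_i^+)\ge\Psi(h_i^-)$.

Along a subsequence, $\Sigma_{h_i^\pm}$ converge to MOTS $\Sigma^\pm$ with boundary $\Gamma_h$. The ordering gives $\beta^+\le\beta^-$ pointwise, while the inequality for $\Psi$ gives $F^+\ge F^-$. So $\Sigma^+$ and $\Sigma^-$ are tangent along $\Gamma_h$. By the Hopf lemma and the strong maximum principle, their components containing $\Gamma_h$ coincide. Call this component $\Sigma$.

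*The linearization.* Extend $\nabla\zeta/|\nabla\zeta|^2$ to a vector field transverse to $\Sigma$, and use its flow to write the nearby components of $\Sigma_{h_i^\pm}$ as graphs over $\Sigma$. The difference of the two graph functions is non-negative and equals $h_i^+-h_i^-$ on the boundary. It solves a linear elliptic equation whose coefficients converge.

Divide this difference by its maximum. By Schauder estimates a subsequence converges in $C^2$. The limit is a deformation of $\Sigma$ that preserves $\operatorname{tr}\Pi=0$ to first order. Its normal speed $v\ge0$ is not identically zero, and it moves the boundary at a constant rate $\dot h=c\ge0$.

Since $\zeta$ is harmonic, the flow on $T$ preserves the measure $|\nabla\zeta|\,dl$ on the level curves. The inequality for $\Psi$ therefore becomes

$$\oint_{\Gamma_h}\dot\beta\,|\nabla\zeta|+c\,\big(I(h)-\bar I+\varepsilon\big)\ \ge\ 0 .\tag{9}$$

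If $c=0$, then $v$ vanishes on the boundary, and the Hopf lemma gives $\dot\vartheta=\partial_\eta v<0$. This contradicts (9). So we may normalize $c=1$, and then $v>0$ on all of $\Sigma$.

Let $X$ be the tangent field dual to $k(\nu,\cdot)$. The variation formula for $\operatorname{tr}\Pi$ [17; 14, section 2] gives, where $\lambda=0$,

$$0=-\Delta v+2\langle X,\nabla v\rangle+\left(K+3-\mathcal E-J(\nu)-\tfrac12|\Pi|^2+\operatorname{div}X-|X|^2\right)v .$$

With $Y=\nabla\log v-X$, this is the first statement in (8).

*The boundary term.* Embed $\Sigma$ in a foliation with lapse $v$, so that $\nabla_\nu\nu=-\nabla^\Sigma\log v$ along $\Sigma$. Let $\tau$ be the unit tangent of $\Gamma_h$. Differentiate $\langle\nu,n\rangle=-\sin\vartheta$ along $e=\cos\vartheta\,\nu+\sin\vartheta\,\eta$, and differentiate $n=\cos\vartheta\,\eta-\sin\vartheta\,\nu$ along $\tau$. This gives

$$\langle\nabla_en,e\rangle+e(\vartheta)=\cos\vartheta\,\partial_\eta\log v-\sin\vartheta\,\langle\nabla_\eta\nu,\eta\rangle,$$

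$$\langle\nabla_\tau n,\tau\rangle=\cos\vartheta\,\kappa-\sin\vartheta\,\langle\nabla_\tau\nu,\tau\rangle .$$

Add these, and use $\operatorname{tr}\Pi=0$ together with

$$\sin\vartheta\,k(\eta,\eta)+\cos\vartheta\,k(\nu,\eta)=k(e,\eta)=\sin\vartheta\,k(e,e)+\cos\vartheta\,k(e,n).$$

The result is

$$\kappa+\langle Y,\eta\rangle=H\cosh\beta-p\sinh\beta-k(e,n)+e(\beta)\ \ge\ \sqrt{H^2-p^2}-k(e,n)+e(\beta).$$

Since $e(\beta)=\dot\beta\,|\nabla\zeta|$, integration over $\Gamma_h$ and (9) give $\mathcal I\ge\bar I-\varepsilon$. ∎

### 2.4 An inequality on the cross section

Let $L=|\partial\Sigma|$ and $l=\max\delta$. Consider a non-increasing weight $a:[0,l]\to[0,\infty)$, with $a'$ absolutely continuous and $a'^2/a$ integrable. We regard $a(\delta)$ as a function on $\Sigma$, and put

$$\mathcal Da=a''-3a-\frac{a'^2}{4a}.$$

Terms divided by $a$ are omitted where $a=0$.

**Lemma 4.** *For any compact connected oriented surface with connected boundary, and any tangent field $Y$,*

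$$a(0)\,\mathcal I+\int_\Sigma\left(aW+\mathcal Da+a\Big|Y-\frac{\nabla a}{2a}\Big|^2\right)\le2\pi a(l)-\big(a'(0)+2a(0)\big)L .\tag{10}$$

*Proof.* Let $L(s)$ be the length of $\{\delta=s\}$, and let

$$N(s)=\oint_{\partial\Sigma}\kappa+\int_{\{\delta\le s\}}K .$$

The Fiala-Hartman inequality states that $L(s)$ has bounded variation, with $L'\le-N$ as measures on $(0,l)$. See [18, chapter 4] and, for this form, [10, section 2]. It uses the fact that the collar $\{\delta\le s\}$ is connected and has non-positive Euler characteristic.

By Gauss-Bonnet, $N(l)\le2\pi$. Since $a'\le0$, two integrations by parts give

$$a(0)\oint\kappa+\int_\Sigma aK=a(l)N(l)-\int_0^la'N\,ds\ \le\ 2\pi a(l)-a'(0)L-\int_\Sigma a'' .$$

Since $|\nabla\delta|=1$ almost everywhere, the divergence theorem gives

$$a(0)\oint\langle Y,\eta\rangle-\int_\Sigma a\left(\operatorname{div}Y+|Y|^2\right)=\int_\Sigma\left(\frac{a'^2}{4a}-a\Big|Y-\frac{\nabla a}{2a}\Big|^2\right).$$

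The sum of these two relations is (10). ∎

### 2.5 Mass, momentum and flux

We now prove (1). Apply Proposition 3 with $D=R$ and $\varepsilon=R^{-3}$. By (7),

$$\frac{L^2\mathcal I}{8\pi^3}\ \ge\ -4(M+P)-o(1)\qquad(R\to\infty).\tag{11}$$

One of the following two cases occurs along a sequence $R\to\infty$.

*Case $l>D$.* Take $a=\sinh^{4/3}\left(\frac32(D-\delta)\right)$ for $\delta\le D$, and $a=0$ beyond. Then $\mathcal Da=0$, and $aW\ge0$ by (3) and (8). Lemma 4 gives

$$\mathcal I\le2L\left(\coth\tfrac{3D}2-1\right)=o(R^{-2}).$$

Hence $M+P\ge0\ge M_0$.

*Case $l\le D$.* For $0\le q<1$, let $\rho(s)$ be the increasing solution of

$$\rho'^2=f_q(\rho)\equiv\rho^2-\frac{1-q^2}{\rho}-\frac{q^2}{\rho^2},\qquad\rho(0)=1 .\tag{12}$$

This is the function $r/r_+$ of a string (5), expressed in terms of the distance from its axis. Take $a=\rho^2$, with $\rho$ evaluated at $s=l-\delta$. Then $a(l)=1$, and

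$$\mathcal Da=\frac{d}{d\rho}(\rho f_q)-3\rho^2=\frac{q^2}{\rho^2}.$$

At the boundary, where $s=l$,

$$-a'(0)-2a(0)=2\rho\rho'-2\rho^2\le\rho'^2-\rho^2\le-\frac{1-q^2}{\rho(l)} .$$

The integral in (10) equals $\mathcal Q+\int_\Sigma\left(2q|B_\nu|+\rho^2|S_\nu|\right)$, where

$$\mathcal Q=\int_\Sigma\left[\rho^2\left(W-B_\nu^2-|S_\nu|\right)+\Big(\rho|B_\nu|-\frac q\rho\Big)^2+|\rho Y-\nabla\rho|^2\right].\tag{13}$$

By Stokes' theorem, (iii) and $\rho\ge1$,

$$\int_\Sigma|B_\nu|\ge2\pi\Phi-o(1),\qquad\int_\Sigma\rho^2|S_\nu|\ge2\pi(1-\sigma)-o(1).$$

With $y=L/(2\pi\rho(l))$, inequality (10) becomes

$$\frac{L^2\mathcal I}{8\pi^3}+\frac{y^2\mathcal Q}{2\pi}\ \le\ \big(\sigma-2q\Phi+o(1)\big)y^2-(1-q^2)y^3 .\tag{14}$$

By (3) and (8) we have $\mathcal Q\ge0$. Maximizing the right side of (14) over $y\geq 0$ and using (11), we obtain

$$M+P\ \ge\ -\frac{\left[\max(\sigma-2q\Phi,0)\right]^3}{27\,(1-q^2)^2}\qquad\text{for all }0\le q<1 .\tag{15}$$

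If $2\Phi\ge\sigma$, then $\sigma-2q\Phi\le2\Phi(1-q)$, and letting $q\to1$ gives $M+P\ge0$.

If $2\Phi<\sigma$, take $q=\Phi/r_+<1$, with $r_+$ as in (2). By (6),

$$\sigma=\tfrac12(3+q^2)r_+,\qquad\sigma-2q\Phi=\tfrac32(1-q^2)r_+ .$$

The right side of (15) is then $-\frac18(1-q^2)r_+^3=M_0$. For later use we record that, with this $q$,

$$(\sigma-2q\Phi)y^2-(1-q^2)y^3=-4M_0-(1-q^2)(y-r_+)^2\left(y+\tfrac12r_+\right).\tag{16}$$

Thus $M+P\ge M_0$ in all cases. Replacing $k$ by $-k$ preserves admissibility and reverses $P$. This proves (1).

### 2.6 Sharpness

Take $k=0$ and $g=ds^2+G(s)^2d\varphi^2+V(s)^2dz^2$. Let $B$ and $S$ point along $\partial_z$, with magnitudes depending only on $s$. They are then curls, and (3) reads

$$\mathcal E=3-\frac{G''}G-\frac{V''}V-\frac{G'V'}{GV}\ \ge\ |B|^2+|S| .\tag{17}$$

*Subcritical flux, $2\Phi<\sigma$.* For $\sigma=1$ the string (5) is smooth and attains the bound. For $\sigma<1$ we smooth its cone. Keep $V$ and $|B|$ as in (5), and solve

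$$(VG')'+\left(V''-3V+V|B|^2\right)G=-Vj_\epsilon,\qquad G(0)=0,\quad G'(0)=1 .$$

Here $j_\epsilon\ge0$ is smooth, is supported in $[\epsilon,2\epsilon]$, and has integral $1-\sigma$. With $|S|=j_\epsilon/G$, (17) is an equality and the axis is smooth.

As $\epsilon\to0$, $G$ tends to the homogeneous solution with $G'(0)=\sigma$, which is that of the string. Two independent homogeneous solutions behave at infinity as $e^s(1+O(e^{-3s}))$ and $e^{-2s}$. So for small $\epsilon$ we have $G>0$, and (ii) holds after rescaling $r$ and $z$. The mass and flux converge to those of the string.

Condition (3) survives when $A$ and $C$ are multiplied by constants in $[0,1]$. Starting from slightly larger flux and tension, we can therefore reach the prescribed values exactly. Since $M_0$ is continuous, the infimum is $M_0$.

*Arbitrary flux and tension.* Let $U(s)=1$ for $s\le0$, and let $U''=\frac94\lambda(s)U$, where $\lambda$ rises smoothly from $0$ to $1$ on $[0,1]$. Put $V=U^{2/3}$ and $G=\epsilon V$. Then $\mathcal E=3(1-\lambda)\ge0$.

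For large $s$, the coordinate $r$ is a fixed multiple of $\epsilon e^s$ and $H=2+O(e^{-3s})$. Hence $M=O(\epsilon^3)$.

The region $s\le0$ is a flat product with $\mathcal E=3$. Make it as long as needed, and close it with a convex cap, on which $\mathcal E\ge3$. Fields with $|B|,|S|\le1$, supported in the flat region, can then carry any prescribed fluxes. So the infimum of $M$ is never positive. This settles the range $2\Phi\ge\sigma$ and completes the proof of Theorem 1. ∎

### 2.7 Physical interpretation

Condition (3) holds for the natural sources. For a Maxwell field with electric part $E$,

$$8\pi T(u,u+\nu)=B_\nu^2+E_\nu^2+|E-E_\nu\nu+\nu\times B|^2\ \ge\ B_\nu^2 .$$

A fluid of Nambu-Goto strings has stress tensor $\frac12(l_+\otimes l_-+l_-\otimes l_+)$, with $l_\pm$ future null. Its conserved current of tension is $\frac12(l_+\otimes l_--l_-\otimes l_+)$. Evaluated on $(u,u+\nu)$, these are the sum and the difference of two non-negative numbers. So the strings contribute at least $|S_\nu|$. Any other matter obeying the dominant energy condition, charged or not, contributes a non-negative term.

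Theorem 1 thus sorts the static strings of [1] with $\sigma\le1$. Those with $b\le0$ have the least mass allowed by their flux and tension. Those with $b>0$ never do.

It also restricts the spinning strings. These have $M=\frac b8(\gamma^2+2\omega^2)$, where $\gamma$ and $\omega$ are the boost parameters of [1] and $\gamma^2-\omega^2=1$. For $b<0$ this is unbounded below. Since $M_0\ge-1/27$ always, no admissible smooth interior can produce such an exterior once $M<-1/27$.

## 3 Uniqueness of the ground state

We now prove Theorem 2. For maximal data, adding (3) for $\nu$ and $-\nu$ gives

$$\tfrac12R_g+3\ge|B|^2+\tfrac12|k|^2 .$$

So $(g,0,A)$ is admissible and has the same mass. If we show that it is the string, this inequality forces $k=0$. We therefore assume $k=0$ from now on. We fix $q=\Phi/r_+\in(0,1)$, and note that $M=M_0<0$.

### 3.1 Totally geodesic cross sections

Fix a point $x$, and a compact connected smooth domain $\mathcal N$ whose interior contains $x$ and a torus $T_{r_1}$. Let $\mathcal U$ be a small ball about $x$. Choose a function $\xi$ that is positive inside $\mathcal N$, vanishes on $\partial\mathcal N$, and has all its critical points in $\mathcal U$.

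Put $w=e^{-\lambda/\xi}$, extended by zero. For a large constant $\lambda$, the Laplacian $\Delta w$ exceeds any prescribed multiple of $w$ on the interior of $\mathcal N$ outside $\mathcal U$. The metric $g_\epsilon=(1-\epsilon w)^4g$ has scalar curvature

$$(1-\epsilon w)^{-5}\left[(1-\epsilon w)R_g+8\epsilon\Delta w\right].$$

Keeping $A$ fixed, we get for small $\epsilon$

$$\mathcal E-|B|^2\ge\epsilon w\ \ \text{outside }\mathcal U,\qquad\mathcal E-|B|^2\ge-C_{\mathcal U}\,\epsilon\ \ \text{in }\mathcal U .\tag{18}$$

The mass and flux are unchanged. Let $\Sigma$ be the surface of section 2.5 for $g_\epsilon$. By (11), $R^2\mathcal I\ge-8\pi M_0-o(1)$, which is positive for large $R$.

*A priori bounds.* Points of $\Sigma$ lying over $\mathcal U$ have $\delta\ge\log R-C_0$. For a constant $\alpha>0$, consider the weight

$$a=\sinh^{4/3}\left(\tfrac32(D'-\delta)\right)\left(1+R^{-3}e^{3\delta}\right)^{-\alpha}\quad(\delta\le D'),\qquad a=0\quad(\delta>D').$$

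Writing $-a'/a=2+m$, one finds $\mathcal Da=a\left(3m+\frac34m^2-m'\right)$. Each factor of $a$ contributes a non-negative term to $m$, and it follows that

$$\mathcal Da\ \ge\ 9\alpha\left(1+R^3e^{-3\delta}\right)^{-2}a .$$

For fixed $\alpha$ and small $C_{\mathcal U}\epsilon$, we thus have $aW+\mathcal Da\ge0$ everywhere. Over $\mathcal U$ this expression is at least a fixed positive multiple of $a$.

Take $D'=\log R+C_1$. If $l\ge D'$, Lemma 4 gives

$$\mathcal I\le m(0)L\le\left(5e^{-3C_1}+3\alpha\right)R^{-3}L .$$

For small $\alpha$ and large $C_1$ this contradicts the lower bound on $R^2\mathcal I$. Hence $l<\log R+C_1$.

Now take $D'=\log R+C_1+1$. Then $a(0)m(0)L$ is bounded, and $a$ is bounded above and below by positive constants where $\delta\ge\log R-C_0$. So Lemma 4 bounds the area of the part of $\Sigma$ over $\mathcal U$. These bounds are independent of $\mathcal U$, $\epsilon$ and $R$.

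*The limit.* The bound on $l$ shows that $y$ is bounded away from zero and that $\rho$ is bounded over $\mathcal U$. From (11), (14) and (16),

$$\frac{\mathcal Q}{2\pi}+(1-q^2)\frac{(y-r_+)^2(y+r_+/2)}{y^2}\ \le\ o(1)\qquad(R\to\infty).\tag{19}$$

A meridian does not bound within the end, so $\Sigma$ crosses every torus near $T_{r_1}$ in a cycle homologous to a meridian. Hence $\int_\Sigma w$ has a positive lower bound independent of $R$. If $\Sigma$ missed $\mathcal U$, then (18) would give $\mathcal Q\ge\epsilon\int_\Sigma w$, which contradicts (19) for large $R$. So $\Sigma$ meets $\mathcal U$.

The negative part of the integrand of $\mathcal Q$ has integral $O(C_{\mathcal U}\epsilon)$. Now shrink $\mathcal U$ to $x$. At each stage take $\epsilon$ sufficiently small, so that $g_\epsilon\to g$ smoothly, and then $R$ sufficiently large. By (19), $y\to r_+$ and the integrand of $\mathcal Q$ tends to zero in $L^1$.

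The surfaces are minimal and carry positive Jacobi fields, so they are stable. By Schoen's curvature estimate [19], a subsequence of small intrinsic discs converges smoothly to a minimal disc through $x$. The normalized Jacobi fields converge, by the Harnack inequality. The bounded $1$-Lipschitz functions $s=l-\delta$ also converge along a subsequence.

On the limit disc every term in (13) vanishes. So the disc is totally geodesic, $B$ is normal to it, and

$$\mathcal E=|B|^2=\frac{q^2}{\rho^4},\qquad v\propto\rho,\qquad|\nabla\rho|^2=f_q(\rho).\tag{20}$$

Since $x$ was arbitrary, $B$ vanishes nowhere, and $\rho=(q/|B|)^{1/2}\ge1$ is a smooth function on $\mathcal M$. Define $s\ge0$ on $\mathcal M$ by $\rho=\rho(s)$.

By (12), $\rho(s)=c_0e^s(1+o(1))$ for large $s$. So $y\to r_+$ means that $l=\log(R/c_0r_+)+o(1)$. Since $\delta$ is at least the distance to $T_R$ in $\mathcal M$,

$$s(x)\le\limsup_{R\to\infty}\left[\log\frac R{c_0r_+}-\operatorname{dist}(x,T_R)\right].\tag{21}$$

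As $s\ge0$, the complement of the end is bounded, and hence compact. In the end, (21) gives

$$r_+\rho\le(1+o(1))\,r\qquad(r\to\infty).\tag{22}$$

Finally, $\mathcal E\to0$ at infinity, so $\rho$ is proper by (20).

### 3.2 General structure of the metric

Let $\nu=B/|B|$. The planes orthogonal to $\nu$ have an integral surface through every point, so they form a foliation with totally geodesic leaves. From $\operatorname{div}\nu=0=\operatorname{div}B$ we get $\nu(\rho)=0$. Hence $|\nabla\rho|^2=f_q(\rho)$ holds on $\mathcal M$.

Wang's theorem [20] applies to any smooth function on a complete connected manifold whose squared gradient is a smooth function of its value. It states that the minimum set is a smooth submanifold and that the regular level sets are tubes around it. Thus $\mathcal M$ is the normal bundle of the compact connected submanifold $\mathcal Z=\{\rho=1\}$, and $s$ is the distance to $\mathcal Z$. The field $\nu$ is tangent to $\mathcal Z$.

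Suppose $\mathcal Z$ were a surface. As $\mathcal M$ is oriented and has a single toroidal end, it would be the twisted line bundle over a Klein bottle. There no primitive class of the torus is zero in integral homology, contrary to (iv).

So $\mathcal Z$ is a circle, and the leaves are the images of its normal planes. The flow orthogonal to a totally geodesic foliation maps leaves isometrically to leaves, and here it preserves $s$. On the universal cover, therefore,

$$g=ds^2+G(s,\psi)^2d\psi^2+V(s,\psi,z)^2dz^2,$$

where $z$ now labels the leaves.

On each leaf both $\rho$ and $V$ solve the Jacobi equation

$$\Delta v=\left(K+3-q^2\rho^{-4}\right)v .$$

For $v=\rho$ and $K=-G''/G$, this becomes

$$(\rho G')'+\left(\rho''-3\rho+q^2\rho^{-3}\right)G=0 .$$

Differentiating $2\rho\rho''+\rho'^2-3\rho^2=q^2/\rho^2$ shows that $\rho'$ is a solution. Since $G$ vanishes at $s=0$, we can choose $\psi$ so that $G=\rho'$. Smoothness at the axis gives $\psi$ the period $2\pi/\rho''(0)=2\pi r_+$.

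It remains to show that $N=V/\rho$ is constant on each leaf. The two Jacobi equations give

$$\operatorname{div}\left(\rho^2\nabla N\right)=0\quad\text{on each leaf}.\tag{23}$$

### 3.3 Behaviour at infinity

We first show that $r_+\rho/r\to1$ uniformly, where $r$ is the coordinate in (ii). Since $s$ is the distance to a compact set, $r\le C\rho$. With (22), this shows that $r$ and $\rho$ are comparable.

By (ii), $\nabla^2r=rg+O(r^{-2})$. The gradient lines of $s$ are geodesics. Along them, the part of $\nabla r$ orthogonal to $\nabla s$ has derivative $O(e^{-2s})$, so it stays bounded. Hence $r/\rho$ is uniformly Lipschitz in $\psi$.

The large $\psi$-circles bound discs, so they are homotopic in the end to meridians. Therefore $\oint dl/r\ge2\pi-o(1)$ on each of them. As $dl=\rho'd\psi$, the average of $r_+\rho/r$ over each circle is at least $1-o(1)$. Together with (22) and the Lipschitz bound, this proves the uniform convergence. It follows that

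$$s=\lim_{R\to\infty}\left[\log\frac R{c_0r_+}-\operatorname{dist}(\cdot,T_R)\right]\tag{24}$$

uniformly on compact sets.

Consider a shortest geodesic from $T_R$ to a point of the end, parametrized by the distance $\delta$ from $T_R$. Along it, $\operatorname{Ric}\ge-2-CR^{-3}e^{3\delta}$. The mean curvature of the equidistant surfaces obeys

$$\frac{dH}{d\delta}\ge\frac{H^2}2-2-CR^{-3}e^{3\delta}\ge2(H-2)-CR^{-3}e^{3\delta},\qquad H(0)=2+O(R^{-3}).$$

So $H\ge2-C'R^{-3}e^{3\delta}$. By Laplacian comparison, $-\Delta\operatorname{dist}(\cdot,T_R)\ge2-Cr^{-3}$ as distributions. By (24), $\Delta s\ge2-Cr^{-3}$ as well.

On the other hand,

$$\Delta s=\frac{\rho''}{\rho'}+\frac{\rho'}\rho+\partial_s\log N=2+O(\rho^{-3})+\partial_s\log N .$$

Hence $\partial_s\log N\ge-C\rho^{-3}$. Divide (23) by $N$ and integrate over a disc $s\le s_1$ in a leaf. This gives

$$\int_{s\le s_1}\rho^2|\nabla\log N|^2=-\oint_{s=s_1}\rho^2\rho'\,\partial_s\log N\,d\psi\ \le\ C$$

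for all large $s_1$. In particular,

$$\int^\infty\frac{\rho^2}{\rho'}\oint(\partial_\psi\log N)^2\,d\psi\,ds<\infty .$$

So the oscillation of $\log N$ tends to zero on a sequence of circles going to infinity. By the maximum principle for (23), $N$ is constant on the leaf.

We can now reparametrize $z$ so that $V=r_+\rho$. With $r_+\rho$ as radial coordinate and $\varphi=\psi/r_+$, the metric and the field are those of (5). The generator of the deck group preserves the orientation and $B$, so it is a screw motion. This proves Theorem 2. ∎

## 4 Conclusions

We have found the least mass of four-dimensional Einstein-Maxwell initial data with $\Lambda<0$ and toroidal infinity, as a function of magnetic flux and string tension. For $2\Phi<\sigma$ it is the mass of the negative-mass Dias-Lemos string, and for $2\Phi\ge\sigma$ it is zero. At $\sigma=1$, the transition that Anabalón and Ross found among three symmetric solutions is therefore the true transition of the classical ground state energy. At $\Phi=0$ and $\sigma=1$, we obtain the Horowitz-Myers inequality for arbitrary extrinsic curvature, strengthened by the axial momentum.

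We have settled the equality case only for maximal data without a string core and with $0<\Phi<1/2$. We have not classified the minimizers among non-maximal data or at the critical flux. The higher dimensional solutions of [2] are also not treated here.

## References

[1] Ó. J. C. Dias and J. P. S. Lemos, Class. Quantum Grav. **19** (2002) 2265, hep-th/0110202.

[2] M. H. Dehghani, Phys. Rev. D **69** (2004) 044024.

[3] M. Astorino, JHEP **06** (2012) 086, arXiv:1205.6998.

[4] Y.-K. Lim, *Electric or magnetic universe with a cosmological constant*, arXiv:1807.07199.

[5] D. Kastor and J. Traschen, *Geometry of AdS-Melvin spacetimes*, arXiv:2009.14771.

[6] A. Anabalón and S. F. Ross, JHEP **07** (2021) 015, arXiv:2104.14572.

[7] A. Anabalón, M. Cesàro, A. Gallerati, A. Giambrone and M. Trigiante, *A positive energy theorem for AdS solitons*, arXiv:2304.09201.

[8] G. T. Horowitz and R. C. Myers, Phys. Rev. D **59** (1998) 026005.

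[9] H. Barzegar, P. T. Chruściel, M. Hörzinger, M. Maliborski and L. Nguyen, *On the energy of the Horowitz-Myers metrics*, arXiv:1907.04019.

[10] S. Brendle and P.-K. Hung, *Systolic inequalities and the Horowitz-Myers conjecture*, arXiv:2406.04283.

[11] S. Brendle and P.-K. Hung, *The rigidity statement in the Horowitz-Myers conjecture*, arXiv:2504.16812.

[12] A. Alaee, P.-K. Hung and M. Khuri, *The positive energy theorem for asymptotically hyperboloidal initial data sets with toroidal infinity and related rigidity results*, arXiv:2201.04327.

[13] M. Eichmair, J. Differential Geom. **83** (2009) 551, arXiv:0711.4139.

[14] M. Eichmair, L.-H. Huang, D. A. Lee and R. Schoen, J. Eur. Math. Soc. **18** (2016) 83, arXiv:1110.2087.

[15] M.-T. Wang and S.-T. Yau, Commun. Math. Phys. **288** (2009) 919.

[16] G. Liu, Invent. Math. **193** (2013) 367.

[17] G. J. Galloway and R. Schoen, Commun. Math. Phys. **266** (2006) 571.

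[18] K. Shiohama, T. Shioya and M. Tanaka, *The Geometry of Total Curvature on Complete Open Surfaces*, Cambridge University Press (2003).

[19] R. Schoen, *Estimates for stable minimal surfaces in three dimensional manifolds*, Ann. of Math. Stud. **103** (1983) 111.

[20] Q.-M. Wang, Math. Ann. **277** (1987) 639.
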